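\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\check Q}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\ac}{A_\circ}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}

\begin{document}
\title{On stable alcoves and the zeta map for all root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be an irreducible crystallographic root system with Coxeter number
$h$, and let $p$ be coprime to $h$. We study the finite torus $\Q/p\Q$ by moving
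the points $p\rho-h\lambda$ into the dominant chamber. We prove the conjecture of
Thiel and Williams that the dominant $p$-stable alcoves have a greatest element
in the weak order. We give closed formulas, valid in every type, for the zeta
map, its inverse and the statistic dinv. This answers three questions of
Sulzgruber and Thiel. We prove Sulzgruber's injectivity conjecture for rational
Shi tableaux uniformly when $2p\le h+1$, and a weaker form of it for all $p$.
Finally we show that outside type $A$ no statistic on the orbits of the finite
torus can play the role that area plays in the shuffle theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Diagonal harmonics and two statistics}
By the shuffle theorem \cite{CM}, the bigraded Hilbert series of the diagonal
harmonics of the symmetric group is
\begin{equation}\label{eq:shuffle}
\sum_{P}q^{\dinv'(P)}\,t^{\area(P)},
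\end{equation}
where $P$ runs over the parking functions. This polynomial is symmetric in $q$
and $t$, and $\area$ is constant on the orbits of the symmetric group. The zeta
map of Haglund and Loehr \cite{HL} turns $\dinv'$ into a simpler statistic
$\area'$ on diagonally labelled Dyck paths.

\subsection{Arbitrary root systems}
For a root system $\Phi$ with Weyl group $W$, parking functions are replaced by
the finite torus $\Q/(h+1)\Q$, and diagonal harmonics by Gordon's quotient of the
diagonal coinvariants \cite{Gor}. Thiel \cite{Thi} defined a zeta map in this
generality. Sulzgruber and Thiel \cite{ST} described it by lattice paths in types
$B$, $C$ and $D$. They asked for its Fu{\ss}--Catalan version, for an explicit
inverse, and for a uniform $\dinv$ that does not refer to $\zeta$
\cite[Problems 7.1--7.3]{ST}. Behind these questions lies the search for an
analogue of \eqref{eq:shuffle}; see \cite{Hai,Stu} and, for type $B$, the recent
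paper \cite{Obl}.

Our results are the following.

(1) For every $p$ coprime to $h$ there is a dominant $p$-stable alcove that lies
above all the others in the weak order (Corollary~\ref{cor:TW}). This was
conjectured by Thiel and Williams \cite{TW}. It extends to all root systems
Vandehey's theorem \cite{Van} that the largest simultaneous core contains all the
others.

(2) For $p=mh+1$ the zeta map, its inverse and $\dinv$ have closed formulas
(Theorems~\ref{thm:zeta}--\ref{thm:dinv}). For instance, if $m=1$ then
\[
\dinv(\lambda)=\#\big\{\alpha\in\Phi^+:\langle\lambda,\alpha\rangle-\hgt(\alpha)\in\{0,1\}\big\}.
\]

(3) Sulzgruber \cite{Sul} conjectured that a dominant $p$-stable alcove is
determined by its rational Shi tableau, and proved this in type $A$, where the
tableau refines the sweep map \cite{ALW,ThW}. We prove the conjecture in all
types when $2p\le h+1$, with an explicit inverse (Theorem~\ref{thm:small}). For
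every $p$ we prove that the tableau is injective before it is moved into the
dominant chamber (Theorem~\ref{thm:unsorted}).

(4) If $\Phi$ is not of type $A$, then no $W$-invariant statistic $\area$ on the
finite torus makes \eqref{eq:shuffle} symmetric (Theorem~\ref{thm:noarea}). Even
for the $q,t$-Catalan numbers there is no second statistic that depends on the
root poset alone (Theorem~\ref{thm:nobounce}).

These results fall short of the two main goals in the subject. We give no formula
for the bigraded Hilbert series outside type $A$; by (4), such a formula cannot
have the shape of \eqref{eq:shuffle}. We also do not prove Sulzgruber's conjecture
for $2p>h+1$.

The method is elementary, and its starting point is not new. The points
$p\rho-h\lambda$ are, up to normalisation, weights of the modules studied by
Cherednik \cite{Che}. In type $A$ their coordinates are the levels that the sweep
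map sorts. Stable alcoves come from Sommers \cite{Som05}, Gorsky, Mazin and
Vazirani \cite{GMV} and Thiel \cite{Thi}. The formulas in (2) are short
consequences of \cite{Ath,CP,Thi}, and a uniform $\dinv$ in terms of inversions of
affine Weyl group elements is implicit in \cite{Sul}. The ingredient that drives
(1) and (3) is the bound in Theorem~\ref{thm:box}.

\subsection{Outline}
Section~\ref{sec:defs} fixes notation and states the results we quote. In
Section~\ref{sec:stable} we parametrise the stable alcoves and prove the
conjecture of Thiel and Williams. Section~\ref{sec:zeta} treats the zeta map,
Section~\ref{sec:tableaux} the rational Shi tableaux, and
Section~\ref{sec:second} the second statistic. We close with open problems in
Section~\ref{sec:open}.

\section{Definitions and Preliminaries}\label{sec:defs}

\subsection{Root systems}
Let $\Phi$ be an irreducible crystallographic root system of rank $n$ in a
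Euclidean space $V$, with simple roots $\alpha_1,\dots,\alpha_n$, positive roots
$\Phi^+$ and Weyl group $W$. We write $\alpha(x)$ for $\langle x,\alpha\rangle$ and
put $N=|\Phi^+|$. Let $\theta=\sum_{i=1}^nc_i\alpha_i$ be the highest root. With
$\alpha_0=-\theta$ and $c_0=1$ we have
\[
\sum_{i=0}^nc_i\alpha_i=0,\qquad \sum_{i=0}^nc_i=h.
\]
Let $\Q$ be the coroot lattice and $\check P$ the coweight lattice. Define
$\rho\in\check P$ by $\alpha_i(\rho)=1$ for $1\le i\le n$. Then
$\hgt(\alpha)=\alpha(\rho)$ satisfies $1\le|\hgt(\alpha)|\le h-1$.

In the root poset, $\alpha\le\beta$ means that $\beta-\alpha$ is a sum of simple
roots. Any two comparable positive roots are joined by a \emph{saturated chain},
that is, a chain of roots whose successive differences are simple roots.

\subsection{Alcoves as coweights}
The hyperplanes $H_{\alpha,k}=\{\xi:\alpha(\xi)=k\}$, for $\alpha\in\Phi$ and
$k\in\Z$, cut $V$ into alcoves. The affine Weyl group $\widetilde W=W\ltimes\Q$
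permutes these simply transitively. The fundamental alcove $\ac$ is given by
$\alpha_i(\xi)>0$ for $1\le i\le n$ and $\theta(\xi)<1$.

Call $x\in\check P$ \emph{regular} if $\alpha(x)\notin h\Z$ for all $\alpha\in\Phi$.
The \emph{alcove of $x$} is then the alcove containing $x/h$, and the \emph{depth}
of $H_{\alpha,k}$ at $x$ is $|\alpha(x)-kh|$. The following facts are standard.

\begin{lemma}\label{lem:regular}
\textup{(i)} Every alcove is the alcove of exactly one regular point. The group
$W\ltimes h\Q$ acts simply transitively on the regular points.

\textup{(ii)} The walls of the alcove of $x$ are the hyperplanes of depth $1$ at $x$.

\textup{(iii)} Every regular point satisfies
$x=\rho+\sum_{\alpha\in\Phi^+}\lfloor\alpha(x)/h\rfloor\,\alpha^\vee$.
\end{lemma}

\begin{proof}
If $x\in\check P$ and $x/h\in\ac$, then $\alpha_i(x)\ge1$ for $1\le i\le n$ and
$\theta(x)\le h-1$. This forces $x=\rho$. Since $\widetilde W$ preserves
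$\frac1h\check P$, claim (i) follows. Claims (ii) and (iii) hold at $x=\rho$.
Claim (ii) is invariant under $\widetilde W$. If $\alpha\in\Phi^+$ and
$\alpha(x)=kh-1$, then crossing the wall $H_{\alpha,k}$ replaces $x$ by
$x+\alpha^\vee$. It raises $\lfloor\alpha(x)/h\rfloor$ by one and leaves the other
floors unchanged. This proves (iii).
\end{proof}

An \emph{inversion} of a regular point $x$ is a hyperplane that separates its
alcove from $\ac$. Each inversion can be written uniquely as $H_{\alpha,k}$ with
$\alpha(\rho)<kh<\alpha(x)$. The \emph{weak order} is containment of inversion sets.

From now on $p$ is a positive integer coprime to $h$. A regular point $x$, and
also its alcove, is \emph{$p$-stable} if no inversion of $x$ has depth $p$. This is
the definition of \cite{GMV,Thi}, where depth is called height. Explicitly, $x$ is
$p$-stable if and only if
\begin{itemize}
\item[(S1)] $\alpha(x)\notin p+h\Z_{>0}$ for all $\alpha\in\Phi$, and
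\item[(S2)] $\alpha(x)=p$ implies $\alpha\in\Phi^+$.
\end{itemize}
Condition (S1) is $W$-invariant, and (S2) holds for every dominant $x$.

\subsection{The finite torus}
Let $T_p=\Q/p\Q$. The point $p\rho$ is regular. Let $\widetilde w_p\in\widetilde W$
be the element with $\widetilde w_p(\rho/h)=p\rho/h$; see \cite{TW}.

\begin{theorem}[\cite{Hai,Som97,Som05}]\label{thm:torus}
The stabiliser in $W$ of any point of $T_p$ is a parabolic subgroup. An element
$w\in W$ fixes exactly $p^{\dim V^w}$ points of $T_p$.
\end{theorem}

\begin{theorem}[\cite{Thi}]\label{thm:anderson}
The Anderson map $\A(\widetilde w\ac)=-\widetilde w\widetilde w_p^{-1}(0)+p\Q$ is a
bijection from the $p$-stable alcoves to $T_p$.
\end{theorem}

The sign in $\A$ follows the convention of \cite{ST}. We write $\A(x)$ for the
value of $\A$ on the alcove of $x$.

\subsection{The zeta map}
Let $p=mh+1$ with $m\ge1$. The $m$-Shi arrangement consists of the hyperplanes
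$H_{\alpha,k}$ with $\alpha\in\Phi^+$ and $-m<k\le m$. A dominant region $R$ is
recorded by the chain of order filters $\J=(J_1\supseteq\dots\supseteq J_m)$, where
$J_k$ is the set of positive roots that exceed $k$ on $R$. Put $J_0=\Phi^+$ and
\[
k_\alpha(\J)=\max\{k_1+\dots+k_r:\alpha=\beta_1+\dots+\beta_r,\ \beta_i\in J_{k_i}\}.
\]
A \emph{floor} of a dominant region or alcove is a wall $H_{\alpha,k}$ with
$\alpha\in\Phi^+$ and $k\ge1$ that separates it from the origin.

\begin{theorem}[\cite{Ath,Thi}]\label{thm:shi}
Every region of the $m$-Shi arrangement contains exactly one $p$-stable alcove.
For a dominant region with chain $\J$, this alcove has the same floors as the
region, and $\lfloor\alpha(\xi)\rfloor=k_\alpha(\J)$ for all its points $\xi$ and
all $\alpha\in\Phi^+$.
\end{theorem}

Let $A(\J)$ be the set of roots $\alpha\in\Phi^+$ such that $H_{\alpha,m}$ is a
floor of the region. A \emph{non-nesting parking function} \cite{Rho} is a class
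$[w,\J]$, where $w\in W$ is taken modulo the subgroup generated by the reflections
$s_\alpha$ with $\alpha\in A(\J)$. Let $x$ be $p$-stable, and write $x=wx^+$ with
$x^+$ dominant. Thiel's \emph{zeta map} \cite{Thi} sends $\A(x)$ to $[w,\J]$, where
$\J$ is the chain of the region containing $x^+/h$. It is a $W$-equivariant
bijection from $T_p$ to the non-nesting parking functions.

\section{Stable alcoves}\label{sec:stable}

In this section $p$ is any positive integer coprime to $h$. We first describe the
$p$-stable points explicitly, and then bound the dominant ones.

\subsection{Sorting}
Let $\Lambda_p=\Q\cap p\overline{\ac}$. For $\lambda\in\Q$ put
\[
y_\lambda=p\rho-h\lambda,\qquad J(\lambda)=\{\alpha\in\Phi:\alpha(y_\lambda)=p\}.
\]
The point $y_\lambda$ is regular. Let $x_\lambda$ be the dominant point of its
$W$-orbit, and define $v_\lambda\in W$ by $y_\lambda=v_\lambda x_\lambda$.

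\begin{proposition}\label{prop:sort}
Every regular point can be written uniquely as $uy_\lambda$ with $u\in W$ and
$\lambda\in\Q$. It is $p$-stable if and only if $\lambda\in\Lambda_p$ and
$uJ(\lambda)\subseteq\Phi^+$. In that case $\A(uy_\lambda)=u\lambda+p\Q$. In
particular $\lambda\mapsto x_\lambda$ is a bijection from $\Lambda_p$ to the dominant
$p$-stable points.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem:regular}(i) applied to the regular point $p\rho$.
Since $p$ is invertible modulo $h$, we have $\alpha(y_\lambda)\equiv p\pmod h$ if and
only if $\hgt(\alpha)\equiv1\pmod h$, that is, $\alpha\in\{\alpha_0,\dots,\alpha_n\}$.
For these roots
\begin{equation}\label{eq:slack}
\alpha_i(y_\lambda)=p-h\,\alpha_i(\lambda)\quad(1\le i\le n),\qquad
\alpha_0(y_\lambda)=p-h\big(p-\theta(\lambda)\big).
\end{equation}
Hence (S1) holds for $uy_\lambda$ if and only if $\lambda\in p\overline{\ac}$.
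Condition (S2) says that $uJ(\lambda)\subseteq\Phi^+$. Finally, the alcove of
$uy_\lambda$ is $\widetilde w\ac$ with $\widetilde w=u\,t_{-\lambda}\widetilde w_p$,
where $t_{-\lambda}$ is the translation by $-\lambda$. Thus
$-\widetilde w\widetilde w_p^{-1}(0)=u\lambda$.
\end{proof}

By \eqref{eq:slack}, the roots in $J(\lambda)$ correspond to the walls of $p\ac$
that contain $\lambda$. So the pairs $(u,\lambda)$ above are the canonical
representatives of the elements of $T_p$ used in \cite{ST}.

\subsection{The greatest dominant stable alcove}

\begin{theorem}\label{thm:box}
If $x$ is dominant and $p$-stable, then $1\le\alpha_i(x)\le p$ for $1\le i\le n$.
\end{theorem}

\begin{proof}
Write $x=x_\lambda$ and $\gamma_j=v_\lambda^{-1}\alpha_j$ for $0\le j\le n$. By
\eqref{eq:slack} we have $\gamma_j(x)\le p$ for all $j$. The roots $\gamma_j$ span
$V$ and satisfy $\sum_jc_j\gamma_j=0$.

Fix $i$, and let $g_j$ be the coefficient of $\alpha_i$ in $\gamma_j$. The $g_j$ are
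not all zero, and $\sum_jc_jg_j=0$. So $g_j>0$ for some $j$. Then $\gamma_j$ is a
positive root with $\gamma_j\ge\alpha_i$. Since $x$ is dominant,
$\alpha_i(x)\le\gamma_j(x)\le p$. The lower bound holds because $x$ is regular.
\end{proof}

\begin{corollary}\label{cor:TW}
The alcove $\widetilde w_p\ac$ is the greatest element, in the weak order, of the
set of dominant $p$-stable alcoves.
\end{corollary}

\begin{proof}
The point of this alcove is $p\rho=x_0$, which is dominant and $p$-stable. Let $x$
be any dominant $p$-stable point. Its inversions are the $H_{\alpha,k}$ with
$\alpha\in\Phi^+$ and $0<kh<\alpha(x)$. By Theorem~\ref{thm:box} we have
$\alpha(x)\le p\hgt(\alpha)=\alpha(p\rho)$. So each of them is an inversion of $p\rho$.
\end{proof}

In type $A_{n}$ the dominant $p$-stable alcoves correspond to the
$(n+1,p)$-cores, and the Bruhat order corresponds to containment. The Bruhat order
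refines the weak order, so Corollary~\ref{cor:TW} contains the theorem of
Vandehey \cite{Van}.

\section{The zeta map}\label{sec:zeta}

In this section $p=mh+1$. We represent the elements of $T_p$ as $u\lambda$ with
$\lambda\in\Lambda_p$ and $uJ(\lambda)\subseteq\Phi^+$. We describe $\zeta$, then its
inverse, and then the statistics $\dinv$ and $\dinv'$.

\subsection{The map and its inverse}

\begin{theorem}\label{thm:zeta}
We have $\zeta(u\lambda)=[uv_\lambda,\J]$, where
\[
J_k=\{\alpha\in\Phi^+:\alpha(x_\lambda)>kh\},\qquad
A(\J)=\{\alpha\in\Phi^+:\alpha(x_\lambda)=p\}=v_\lambda^{-1}J(\lambda).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sort} we have $u\lambda=\A(x)$ for
$x=uy_\lambda=uv_\lambda x_\lambda$. This gives $[uv_\lambda,\J]$ by the definition of
$\zeta$. By Theorem~\ref{thm:shi} and Lemma~\ref{lem:regular}(ii), the hyperplane
$H_{\alpha,m}$ is a floor of the region if and only if $\alpha(x_\lambda)=mh+1$.
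\end{proof}

In the classical types, $x_\lambda$ is obtained by sorting the coordinates of
$y_\lambda$, up to the sign changes allowed by $W$. So $\zeta$ is a sorting map for
every $m$.

\begin{theorem}\label{thm:inverse}
For a non-nesting parking function $[w,\J]$ put
$b(\J)=\rho+\sum_{\alpha\in\Phi^+}k_\alpha(\J)\,\alpha^\vee$. Then
\[
\zeta^{-1}[w,\J]=m\big(w\,b(\J)-p\rho\big)+p\Q.
\]
\end{theorem}

\begin{proof}
Let $[w,\J]=\zeta(u\lambda)$. Theorem~\ref{thm:shi} and
Lemma~\ref{lem:regular}(iii) give $b(\J)=x_\lambda$. For $\alpha\in A(\J)$ we have
$s_\alpha x_\lambda=x_\lambda-p\alpha^\vee$. So the right-hand side does not depend on
the representative $w$, and we may take $w=uv_\lambda$. Then
\[
w\,b(\J)-p\rho=p(u\rho-\rho)-h\,u\lambda .
\]
Here $u\rho-\rho\in\Q$ and $-mh\equiv1\pmod p$, and the claim follows.
\end{proof}

If $m=1$, then $\J$ is a single filter $J$. Let $J^1=J$ and
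$J^{k+1}=(J^k+J)\cap\Phi^+$ be its lower central series. By \cite{CP}, the number
$k_\alpha(\J)$ is the largest $k$ with $\alpha\in J^k$, or $0$ if $\alpha\notin J$.
Therefore
\[
b(\J)=\rho+\sum_{k\ge1}\ \sum_{\alpha\in J^k}\alpha^\vee .
\]
The lower central series thus takes the place of the bounce path. In type $A$ the
two are related in \cite{AKOP}.

\subsection{The statistic dinv}
Put $\area(\J)=\sum_{k=1}^m|\Phi^+\setminus J_k|$. For $m=1$, choose the
representative $w$ with $wA(\J)\subseteq\Phi^+$, and let $\area'[w,\J]$ be the number
of $\beta\in\Phi^+\setminus J_1$ with $w\beta\in\Phi^+$. For $m=1$ these are the
statistics of \cite{ST}. For $\alpha\in\Phi^+$ write
\[
e_\alpha(\lambda)=\alpha(\lambda)-m\hgt(\alpha).
\]

\begin{theorem}\label{thm:dinv}
Let $\zeta(u\lambda)=[w,\J]$. Then $\area(\J)$ equals
\[
\dinv(\lambda)=\sum_{k=1}^m\#\{\alpha\in\Phi^+:1-k\le e_\alpha(\lambda)\le k\}.
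\]
If $m=1$, then $\area'[w,\J]$ equals
\[
\dinv'(u\lambda)=\#\{\alpha\in\Phi^+:e_\alpha(\lambda)=0,\ u\alpha\in\Phi^+\}
+\#\{\alpha\in\Phi^+:e_\alpha(\lambda)=1,\ u\alpha\notin\Phi^+\}.
\]
\end{theorem}

\begin{proof}
As $\alpha$ runs over $\Phi^+$, the numbers $\alpha(x_\lambda)$ are a rearrangement of
the numbers $|\alpha(y_\lambda)|$. Moreover
\[
\alpha(y_\lambda)=\hgt(\alpha)-h\,e_\alpha(\lambda),\qquad 0<\hgt(\alpha)<h.
\]
Hence $|\alpha(y_\lambda)|<kh$ if and only if $1-k\le e_\alpha(\lambda)\le k$. With
Theorem~\ref{thm:zeta} this proves the first claim.

Let $m=1$ and $x=uy_\lambda$. The representative $w=uv_\lambda$ satisfies
$wA(\J)=uJ(\lambda)\subseteq\Phi^+$. Substituting $\gamma=w\beta$ gives
\begin{equation}\label{eq:areaprime}
\area'[w,\J]=\#\{\gamma\in\Phi^+:0<\gamma(x)<h\}.
\end{equation}
Write $\gamma=\pm u\alpha$ with $\alpha\in\Phi^+$. The condition $0<\gamma(x)<h$ means
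$e_\alpha(\lambda)=0$ for the sign $+$, and $e_\alpha(\lambda)=1$ for the sign $-$.
\end{proof}

\begin{example}
Let $m=1$, use the coordinates of \cite{ST}, and put $\mu=\lambda-\rho$. In type $B_n$
we have $\rho=(1,\dots,n)$ and
\[
\dinv(\lambda)=\#\{i<j:\mu_j-\mu_i\in\{0,1\}\}+\#\{i<j:\mu_j+\mu_i\in\{0,1\}\}
+\#\{i:\mu_i\in\{0,1\}\}.
\]
This count does not change when $\mu_n$ is replaced by $1-\mu_n$. It therefore
confirms the formula suggested in \cite[Problem 7.3]{ST}. In type $D_n$ we have
$\rho=(0,\dots,n-1)$, and the last term is omitted.
\end{example}

\begin{example}
In type $C_6$ we have $h=12$ and $2\rho=(1,3,\dots,11)$. Take $p=13$ and
$\lambda=(0,4,4,4,4,4)$, the running example of \cite{ST}. Then
\[
2y_\lambda=(13,-57,-31,-5,21,47),\qquad 2x_\lambda=(5,13,21,31,47,57).
\]
The roots with value $13$ at $x_\lambda$ are $2e_2$, $e_3+e_1$, $e_4-e_1$, $e_5-e_3$
and $e_6-e_4$. Nine positive roots have value less than $12$, so
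$\dinv(\lambda)=9$. For $w=[-2,1,3,4,6,5]$ we find
\[
wx_\lambda-13\rho=(0,-22,-22,-30,-30,-48)\equiv(0,4,4,-4,-4,4)\pmod{13}.
\]
All three results agree with \cite{ST}.
\end{example}

\section{Rational Shi tableaux}\label{sec:tableaux}

We return to an arbitrary $p$ coprime to $h$. For an integer $a$ put
\[
\tau(a)=\#\{k\ge1:a-p<kh<a\}.
\]
The \emph{rational Shi tableau} \cite{Sul} of a dominant $p$-stable point $x$ is the
function $t_x(\alpha)=\tau(\alpha(x))$ on $\Phi^+$. It counts the inversions of $x$
that are perpendicular to $\alpha$ and have depth less than $p$. Sulzgruber's
conjecture states that $x\mapsto t_x$ is injective. We first prove this for small
$p$, and then prove a weaker statement for all $p$.

Both proofs use the following consequence of Theorem~\ref{thm:box}. Let
$\beta_1<\dots<\beta_r$ be a saturated chain that starts at a simple root. Then for
every dominant $p$-stable $x$,
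\begin{equation}\label{eq:steps}
0<\beta_1(x)\le p,\qquad 0<\beta_{j+1}(x)-\beta_j(x)\le p.
\end{equation}

\subsection{The conjecture for small $p$}

\begin{theorem}\label{thm:small}
Suppose $2p\le h+1$, and let $x$ be dominant and $p$-stable. For $\alpha\in\Phi^+$
choose a saturated chain $\beta_1<\dots<\beta_r=\alpha$ that starts at a simple root.
Let $\kappa_\alpha$ be the number of maximal blocks of ones in the word
$t_x(\beta_1)\cdots t_x(\beta_r)$. Then
\[
x=\rho+\sum_{\alpha\in\Phi^+}\kappa_\alpha\,\alpha^\vee .
\]
In particular $x\mapsto t_x$ is injective.
\end{theorem}

\begin{proof}
Note that $p<h$. By regularity and (S1), each value $\beta_j(x)$ lies in one of the
open intervals $G_0<B_1<G_1<B_2<\cdots$, where
\[
G_0=(0,h),\qquad B_k=(kh,\,kh+p),\qquad G_k=(kh+p,\,(k+1)h)\quad(k\ge1).
\]
On the integers of these intervals, $\tau$ equals $1$ on each $B_k$ and $0$ on each
$G_k$. By \eqref{eq:steps} the first value lies in $G_0$.

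To jump over $B_k$, the values would have to increase by at least $p+2$ in one step.
To jump over $G_k$ with $k\ge1$, they would have to increase by at least
$h-p+2>p$. Both are excluded by \eqref{eq:steps}. So the values pass through the
intervals in order and omit none. The number of blocks of ones is therefore
$\lfloor\alpha(x)/h\rfloor$, and Lemma~\ref{lem:regular}(iii) completes the proof.
\end{proof}

\subsection{The unsorted tableau}
For $\lambda\in\Lambda_p$ define $U_\lambda(\alpha)=\tau(\alpha(y_\lambda))$ for all
$\alpha\in\Phi$. Then $U_\lambda\circ v_\lambda$ equals $t_{x_\lambda}$ on $\Phi^+$ and
vanishes on the negative roots. We need two properties of $\tau$, both immediate
from its definition:
\begin{equation}\label{eq:tau}
\tau(a+h)\ge\tau(a)\ \text{ for all }a,\qquad
\tau(a)=\lfloor a/h\rfloor\ \text{ if }0<a<p+h\text{ and }h\nmid a.
\end{equation}

\begin{theorem}\label{thm:unsorted}
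For every $p$ coprime to $h$, the point $\lambda\in\Lambda_p$ is determined by
$U_\lambda$. It is even determined by the vector $\sum_{\alpha\in\Phi}U_\lambda(\alpha)\,\alpha$.
\end{theorem}

\begin{proof}
Suppose $\lambda$ and $\lambda'$ give the same vector. Put $y=y_\lambda$,
$y'=y_{\lambda'}$ and $\mu=\lambda-\lambda'$, so that $y'=y+h\mu$. Then
\[
\sum_{\alpha\in\Phi}\big(U_{\lambda'}(\alpha)-U_\lambda(\alpha)\big)\,\alpha(\mu)=0 .
\]
By \eqref{eq:tau} every summand is non-negative, so every summand vanishes. If
$\alpha(\mu)=0$, then $\alpha(y)=\alpha(y')$. Hence $U_\lambda=U_{\lambda'}$.

Consider the positive system $\Phi^+_y=\{\alpha:\alpha(y)>0\}$, and let $\beta$ be one
of its simple roots. Then $\beta(y)\le p$ by Theorem~\ref{thm:box}. We claim that
$\beta(\mu)\le0$. Suppose that $\beta(\mu)\ge1$. If $\beta(y)=p$, then $y'$ violates
(S1). If $\beta(y)<p$, then \eqref{eq:tau} gives
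\[
\tau(\beta(y'))\ge\tau(\beta(y)+h)=\tau(\beta(y))+1,
\]
which contradicts $U_\lambda=U_{\lambda'}$. This proves the claim. By the claim and
by symmetry,
\begin{equation}\label{eq:opposite}
\alpha(y)>0\ \Rightarrow\ \alpha(\mu)\le0,\qquad
\alpha(y')>0\ \Rightarrow\ \alpha(\mu)\ge0 .
\end{equation}

Assume $\mu\ne0$. Then some simple root $\beta$ of $\Phi^+_y$ has $\beta(\mu)<0$. Take
a saturated chain in $\Phi^+_y$ from $\beta$ to the highest root. By
\eqref{eq:opposite}, each member $\alpha$ of this chain has $\alpha(\mu)<0$, and hence
$\alpha(y')<0$. Thus $U_\lambda(\alpha)=U_{\lambda'}(\alpha)=0$ along the whole chain.

If some member had $\alpha(y)>h$, then the first such member would have
$\alpha(y)<h+p$ by \eqref{eq:steps}, and so $U_\lambda(\alpha)\ge1$ by \eqref{eq:tau}.
Therefore the highest root of $\Phi^+_y$ has value less than $h$ at $y$. This means
$y\in W\rho$. By symmetry $y'\in W\rho$. So $y'$ is obtained from $y$ both by an
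element of $W$ and by the translation by $h\mu$. This contradicts
Lemma~\ref{lem:regular}(i).
\end{proof}

\section{The second statistic}\label{sec:second}

Theorem~\ref{thm:dinv} provides one of the two statistics in \eqref{eq:shuffle} for
every root system. We now show that the other one has no such generalisation, first
for the Hilbert series and then for the $q,t$-Catalan numbers.

\subsection{Statistics on the finite torus}
For a $p$-stable point $x$, let $d(x)$ be the number of inversions of $x$ of depth
less than $p$. We regard $d$ as a function on $T_p$ by means of $\A$.

Suppose $p=h+1$ and $\gamma\in\Phi^+$. If $0<\gamma(x)<h$, then no inversion of $x$ is
perpendicular to $\gamma$. Otherwise exactly one such inversion has depth less than
$p$. So \eqref{eq:areaprime} gives $\dinv'=N-d$.

\begin{lemma}\label{lem:fibres}
Suppose $\Phi$ is not of type $A$ and $p>1$. Then $d$ takes the value $0$ exactly
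once and the value $1$ exactly $n+1$ times.
\end{lemma}

\begin{proof}
Outside type $A$ we have $n\ge2$ and $h$ is even, so $p\ge3$. In type $G_2$ we have
$p\ge5$. The point $\rho$ has no inversions. Exactly $n+1$ regular points have one
inversion. That inversion has depth $1$, so these points are $p$-stable and have
$d=1$.

It remains to show that $d(x)\ge2$ for a $p$-stable $x$ with at least two inversions.
Take a shortest gallery from $\ac$ to the alcove of $x$, and let $x'$ be the point of
its last alcove but one. Write the last two walls crossed as $H_{\beta,l}$ and then
$H_{\alpha,k}$, with the signs of the roots chosen so that
\[
\beta(x')=lh+1,\qquad \alpha(x)=kh+1,\qquad x=x'+\alpha^\vee .
\]
Both hyperplanes are inversions of $x$, of depths $1+\beta(\alpha^\vee)$ and $1$. They
are distinct walls of the alcove of $x'$ and $n\ge2$, so $\beta\ne\pm\alpha$. Hence
$1+\beta(\alpha^\vee)$ is at most $4$ in type $G_2$ and at most $3$ otherwise. In all
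cases it is at most $p$, and it differs from $p$ because $x$ is $p$-stable.
\end{proof}

\begin{theorem}\label{thm:noarea}
Suppose $\Phi$ is not of type $A$ and $p>1$ is coprime to $h$. Then no $W$-invariant
function on $T_p$ is equidistributed with $d$. In particular, if $p=h+1$, there is no
$W$-invariant function $a:T_p\to\Z$ for which
\[
\sum_{z\in T_p}q^{\dinv'(z)}\,t^{a(z)}
\]
is symmetric in $q$ and $t$.
\end{theorem}

\begin{proof}
If the displayed polynomial is symmetric, then $N-a$ is equidistributed with $d$. So
it suffices to prove the first claim. Suppose such a function exists. By
Lemma~\ref{lem:fibres}, $T_p$ contains disjoint $W$-stable subsets of sizes $1$ and
$n+1$. A Coxeter element fixes only one point of $T_p$ by Theorem~\ref{thm:torus}. So
the second subset contains no fixed point of $W$. It therefore contains an orbit of
size at most $n+1$ whose stabilisers are proper parabolic subgroups.

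A proper parabolic subgroup is the stabiliser of a non-zero vector $\xi\in V$. Thus
$|W\xi|\le n+1$. Since $V$ is irreducible, $W\xi$ spans $V$ and sums to zero. Hence
$W\xi$ is the vertex set of an $n$-simplex, and $W$ acts faithfully on it.

A permutation of these vertices with $c$ cycles has a fixed space of dimension $c-1$
in $V$. So the reflections of $W$ act as transpositions. A transitive group generated
by transpositions is the full symmetric group. Therefore $\Phi$ is of type $A_n$,
which is a contradiction.
\end{proof}

So a formula of the shape \eqref{eq:shuffle}, with $\area$ constant on orbits, exists
if and only if $\Phi$ is of type $A$. In the models of \cite{ST}, a second statistic
has to depend on the labels of a path and not only on the path itself.

\subsection{Statistics on the root poset}
In type $D_4$ we have $h=6$ and $N=12$, and the degrees are $2,4,4,6$. The
$q,t$-Catalan polynomial $F(q,t)$ of this type was computed by Stump \cite{Stu}. It
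has the following properties:
\begin{itemize}
\item[(a)] $F(q,t)=F(t,q)$;
\item[(b)] $F$ has total degree at most $12$;
\item[(c)] $q^{12}F(q,q^{-1})=\prod_{i}(1-q^{6+d_i})/(1-q^{d_i})$, where $d_i$ runs
over the degrees.
\end{itemize}

\begin{theorem}\label{thm:nobounce}
Let $b$ be a function from the order ideals of the root poset of type $D_4$ to the
non-negative integers. Suppose $\sum_Iq^{|I|}t^{b(I)}$ satisfies \textup{(a)--(c)}. Then
$b$ is not invariant under triality.
\end{theorem}

\begin{proof}
Write $s(I)=12-|I|$. The product in (c) is a palindromic polynomial of degree $24$, so
\begin{equation}\label{eq:D4}
\sum_Iq^{s(I)+b(I)}=1+q^2+3q^4+O(q^6).
\end{equation}
By (b) we have $b\le s$, so $b(\Phi^+)=0$. Exactly one ideal is empty, so by (a) exactly
one ideal has $b=0$. Hence $1\le b(I)\le s(I)$ whenever $I\ne\Phi^+$.

The root poset has one element of height $5$, one of height $4$ and three of height
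$3$. So there is one ideal with $s=2$, and there are three with $s=3$. Triality permutes
these three cyclically. There is no term $q^3$ in \eqref{eq:D4}, so the ideal with
$s=2$ has $b=2$. The two remaining terms $q^4$ must come from ideals with $s=3$ and
$b=1$. Thus exactly two of the three ideals with $s=3$ have $b=1$.
\end{proof}

A bounce statistic for all root systems must therefore depend on an additional choice.
A Coxeter element is not always enough, since the bipartite Coxeter elements of type
$D_4$ are fixed by triality.

\section{Open problems}\label{sec:open}

\begin{problem}[Rational Shi tableaux]
Find a uniform proof of Sulzgruber's conjecture for $2p>h+1$. By
Theorem~\ref{thm:unsorted}, it remains to show that $t_{x_\lambda}=t_{x_{\lambda'}}$
forces $v_\lambda=v_{\lambda'}$.
\end{problem}

\begin{problem}[The weak order]
By Corollary~\ref{cor:TW}, the dominant $p$-stable alcoves form a bounded poset under
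the weak order. For which $\Phi$ and $p$ is it a lattice?
\end{problem}

\begin{problem}[A second statistic]
Theorems~\ref{thm:noarea} and~\ref{thm:nobounce} leave room for a statistic that is not
$W$-invariant and that depends on a total order of the simple roots. Is there a uniform
rule of this kind that gives the bigraded Hilbert series of Gordon's ring?
\end{problem}

\end{document}
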